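\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Gr}{\mathcal G}

\begin{document}

\title{Cheng--Yau-type gradient estimates for $u_t=\Delta F(u)$ on manifolds:
a necessary and sufficient condition, and a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all smooth $F$ with $F'>0$ for which the positive solutions of
$u_t=\Delta F(u)$, on $n$-manifolds with Ricci curvature bounded below, $n\ge3$,
satisfy a local gradient estimate that does not involve their supremum. The estimate
holds if and only if $F(0+)$ is finite and both $F(s)/s^2$ and $F(s)^{-n/(n-2)}$ are
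integrable at infinity. The same conditions characterize the backward Harnack
inequality. No homogeneity, concavity or bound on the derivatives of $F$ is assumed.
For these $F$, Yau's Liouville theorem extends to all positive ancient solutions,
with no growth condition in space or time.

\medskip\noindent
\emph{Keywords:} gradient estimate, Harnack inequality, Liouville theorem,
filtration equation, fast diffusion. \emph{MSC:} 58J35, 35K55, 35B53.
\end{abstract}

\section{Introduction}

This paper concerns smooth positive solutions of
\begin{equation}\label{eq}
u_t=\Delta F(u),\qquad F\in C^\infty(0,\infty),\quad F'>0,
\end{equation}
on a complete connected Riemannian manifold $M^n$ with $\Ric\ge-k$, $k\ge0$. The
choice $F(s)=s^p$ gives the Fast Diffusion Equation (FDE) for $0<p<1$, the heat
equation for $p=1$, and the Porous Media Equation (PME) for $p>1$. We write
$Q_{R,T}=B(x_0,R)\times[t_0-T,t_0]$.

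The model for what follows is the stationary case.

\medskip\noindent
\textbf{Theorem A (Yau \cite{Y1}, Cheng and Yau \cite{CY}).}
\emph{If $u>0$ is harmonic in $B(x_0,R)$, then
$|\nabla u|(x_0)\le C(n)\,u(x_0)\,(1/R+\sqrt k)$. In particular, positive harmonic
functions on $M^n$ are constant when $k=0$.}
\medskip

The right side contains the value of $u$ at one point only, which is why the Liouville
theorem needs no growth condition. The solution $e^{x_1+t}$ shows that this feature is
lost for the heat equation. The estimates of Li and Yau \cite{LY} therefore contain
$u_t$, and those of Hamilton \cite{H} and of Souplet and Zhang \cite{SZ} contain
$\sup u$. For \eqref{eq}, estimates of the first kind are given in \cite{Y2,LNVV,HW}.
Xu proved one of the second kind, under a pointwise condition on $F$, $F'$ and $F''$,
and deduced the following.

\medskip\noindent
\textbf{Theorem B (Xu \cite{X}).}
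\emph{If $1-\frac4{n+3}<p<1$ and $0<u\le A$ solves FDE in $Q_{R,T}$, then
\[
\frac{|\nabla u|}{u}\le C(n,p)\Big(\frac1R+\frac{A^{(1-p)/2}}{\sqrt T}+\sqrt k\Big)
\quad\text{in }Q_{R/2,T/2}.
\]
If $M^n$ is noncompact and $k=0$, a positive ancient solution is constant provided that
$u=o\big(L(d(x))+|t|^{1/(1-p)}\big)$ for some increasing function $L$.}
\medskip

Sun and Yang \cite{SY} recently estimated the gradient of a high power of $u$ for every
$p\ne1$, again in terms of $\sup u$, and concluded that bounded ancient solutions are
constant. In Euclidean space it has long been known that the supremum can sometimes be
dispensed with.

\medskip\noindent
\textbf{Theorem C (\cite{DKV,DGV}; see also \cite{BV,BDGLS}).}
\emph{Let $1-\frac2n<p<1$. A positive solution of FDE in a domain of $\R^n\times\R$ is
comparable to $u(x_0,t_0)$ on the cylinder $|x-x_0|<r$,
$|t-t_0|<c\,u(x_0,t_0)^{1-p}r^2$, whenever a fixed multiple of this cylinder lies in
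the domain. The constants depend only on $n$ and $p$.}
\medskip

The proofs of Theorem C use the scaling in $u$ that is special to powers. The theory of
Dahlberg and Kenig \cite{DK} for general fast diffusions replaces this scaling by the
hypothesis $1-\frac2n+\epsilon\le sF'(s)/F(s)\le1-\epsilon$.

Our main result says exactly which equations \eqref{eq} inherit the estimate of
Theorem A. Throughout, $n\ge3$ and $q=n/(n-2)$.

\begin{Th}[Gradient Estimate]\label{main}
The following are equivalent. In \textup{(i)} and \textup{(ii)}, $M^n$ is any complete
manifold with $\Ric\ge-k$ and $B(x_0,R)\ne M^n$, and $u$ is any positive solution of
\eqref{eq} in $Q_{R,T}$ with $1/\ell\le u(x_0,t_0)\le\ell$.
\begin{itemize}
\item[\textup{(i)}] For each $\ell\ge1$ there is $C=C(n,F,\ell)$ such that
\begin{equation}\label{grad}
|\nabla u|(x_0,t_0)\le C\Big(\frac1R+\frac1{\sqrt T}+\sqrt k\Big).
\end{equation}
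\item[\textup{(ii)}] For each $\ell\ge1$ there is $C=C(n,F,\ell)$ such that
\[
C^{-1}\le u\le C\quad\text{in }Q_{r,r^2},\qquad r=C^{-1}\min\{R,\sqrt T,1/\sqrt k\}.
\]
\item[\textup{(iii)}] $F(0+)>-\infty$ and, with the normalization $F(0+)=0$,
\begin{equation}\label{cond}
\int_1^\infty\frac{F(s)}{s^2}\,ds<\infty,\qquad
\int_1^\infty\frac{ds}{F(s)^{n/(n-2)}}<\infty .
\end{equation}
\end{itemize}
If \textup{(iii)} fails, then \textup{(i)} and \textup{(ii)} already fail on $\R^n$.
\end{Th}

\begin{Rem}
Only the size of $F$ enters \eqref{cond}. Any smooth $F$ with $F'>0$ and $F(0+)=0$ that
lies between $s^{p_1}$ and $s^{p_2}$ for large $s$, where $1-\frac2n<p_1<p_2<1$, is
admissible. It may look like a staircase, and $F'$ may be unbounded both near $0$ and
near $\infty$. At the two borders, $F\sim s(\log s)^{-a}$ is admissible exactly when
$a>1$, and $F\sim s^{1-2/n}(\log s)^a$ exactly when $a>1-\frac2n$. The second integral
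in \eqref{cond} is the one found by B\'enilan and Brezis \cite{BB} for elliptic equations
with measure data. For powers it gives the threshold of Brezis and Friedman \cite{BF}.
\end{Rem}

\begin{Th}[Liouville theorem]\label{liou}
Let $F$ satisfy \textup{(iii)}, and let $M^n$ be complete and noncompact with
$\Ric\ge0$. Then every positive solution of \eqref{eq} on $M^n\times(-\infty,t_0]$ is
constant.
\end{Th}

For FDE, the supremum in Theorem B can be replaced by the value of the solution.

\begin{Cor}\label{fde}
If $1-\frac2n<p<1$ and $B(x_0,R)\neq M^n$, every positive solution of $u_t=\Delta u^p$
in $Q_{R,T}$ satisfies
\[
\frac{|\nabla u|}{u}\le C(n,p)\Big(\frac1R+\frac{u^{(1-p)/2}}{\sqrt T}+\sqrt k\Big)
\quad\text{at }(x_0,t_0).
\]
For every other $p>0$, this estimate and the conclusion of Theorem \ref{liou} both fail
on $\R^n$.
\end{Cor}

\begin{Rem}
On $\R^n$ the estimate in Corollary \ref{fde} is essentially contained in Theorem C. To
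our knowledge Theorem \ref{main} is new even on $\R^n$. Two questions are not settled
here. The first two requirements in \textup{(iii)} are necessary for the Liouville
property as well as for \eqref{grad}, but we show that the last one is necessary for the
Liouville property only when $F$ is a power. We also do not find the optimal growth
condition that restores the Liouville property when \textup{(iii)} fails, for instance
for PME.
\end{Rem}

Section 2 proves (iii)$\Rightarrow$(ii)$\Rightarrow$(i). The central step is Proposition
\ref{mass}, which bounds the mass of $u$ near a point by its value at that point. There
we follow a small fraction of the mass under a linear equation. Its Green potential $h$
decreases in time, and this makes $F^{-1}(h)$ a subsolution up to a small error, whatever
$F$ is. This comparison takes the place of scaling. The use of Green potentials for such
equations goes back to Pierre \cite{P}. Proposition \ref{sup} then passes from mass to
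supremum. Section 3 proves (i)$\Rightarrow$(iii), Theorem \ref{liou} and Corollary
\ref{fde}. Appendix A contains a lemma on level sets.

We write $w=F(u)$ and $\beta=F^{-1}$. The letters $c,C$ denote positive constants that
depend only on $n$, unless other dependences are stated.

\section{Cheng--Yau-type gradient estimates}

In this section $F$ satisfies (iii) and $F(0)=0$. The first condition in \eqref{cond} is
equivalent to
\begin{equation}\label{cond2}
\int_1^\infty\frac{F'(s)}s\,ds=\int_{F(1)}^\infty\frac{dP}{\beta(P)}<\infty ,
\end{equation}
and it implies $F(s)=o(s)$ as $s\to\infty$. The second implies $F(\infty)=\infty$.

The equation is unchanged when the metric and time are multiplied by the same constant.
We therefore work with
\[
\Ric\ge-1,\qquad t_0=0,\qquad B_{13}\ne M^n,
\]
where $B_r=B(x_0,r)$. Put $Q_r=B_r\times(-r^2,0]$ and normalize the measure so that
$|B_1|=1$. Whatever is proved at scale $1$ then holds at each scale $r\le1$, with
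averages in place of integrals. Besides volume comparison, we use three known facts.

\begin{itemize}
\item[(G1)] For $\frac14\le\rho\le12$ and $0<d\le1$ there is a smooth $0\le\zeta\le1$,
equal to $1$ on $B_\rho$ and supported in $B_{\rho+d}$, with
$d|\nabla\zeta|+d^2|\Delta\zeta|\le C$ (\cite[Theorem 6.33]{CC} and a covering). For
$d=1$ we call it $\zeta_\rho$.
\item[(G2)] If $B=B_r$, $\frac12\le r\le13$, and $j=1,2$, then
$\|g-g_B\|_{L^{nj/(n-j)}(B)}\le C\|\nabla g\|_{L^j(B)}$ \cite{MS}. The mean $g_B$ may be
omitted if $g$ vanishes on a fixed fraction of $B$.
\item[(G3)] Let $a(x,t)$ be measurable with $L^{-1}\le a\le L$. A nonnegative weak
supersolution of $v_t=\operatorname{div}(a\nabla v)$ in $Q_2$ satisfies
\[
\int_{-1}^{-2\theta^2}\!\!\int_{B_1}v\le C(n,L,\theta)\inf_{Q_\theta}v,\qquad
0<\theta<\tfrac12,
\]
and bounded solutions satisfy an interior H\"older estimate depending only on $n$ and
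$L$. Likewise $\int_{B_5}h\le C\inf_{B_5}h$ if $h\ge0$ is superharmonic in $B_{10}$.
See \cite{SC1} and \cite[Chapters 2 and 5]{SC2}.
\end{itemize}

Fix a smooth domain $\Omega$ with $B_{10}\subset\Omega\subset B_{11}$, and let $\Gr$ be
the inverse of $-\Delta$ on $\Omega$ with zero boundary values. For $f\ge0$ and
$\kappa>0$ we have $\int|\nabla\min\{\Gr f,\kappa\}|^2\le\kappa\int f$. Since
$B_{13}\setminus\Omega$ contains a unit ball, (G2) gives the first of the bounds
\begin{equation}\label{green}
|\{\Gr f>\kappa\}|\le C\Big(\frac1\kappa\int f\Big)^q,\qquad
\int\Gr f\le C\int f,\qquad 0\le\Gr1\le C .
\end{equation}
The second follows by integration, and the third by the symmetry of $\Gr$.

If $\Theta\ge0$ is convex and $\Xi'=\Theta'F'$, then
$\partial_t\Theta(u)-\Delta\Xi(u)=-\Theta''(u)F'(u)|\nabla u|^2$. Multiplying by a cut-off
function, we get for $\frac12\le\rho'<\rho\le1$
\begin{multline}\label{energy}
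\sup_{-\rho'^2<t\le0}\int_{B_{\rho'}}\Theta(u)
+\iint_{Q_{\rho'}}\Theta''(u)F'(u)|\nabla u|^2\\
\le\frac C{(\rho-\rho')^2}\iint_{Q_\rho}\big(\Theta(u)+|\Xi(u)|\big).
\end{multline}
We also use this for $\Theta(s)=(s-\lambda)_+$, omitting the second term on the left.

\subsection{A bound for the mass}

The first lemma is of De Giorgi type; compare \cite{CE,SY}.

\begin{Lemma}\label{dg}
For $0<\alpha_1<\alpha_2$ there is $\nu=\nu(\alpha_1,\alpha_2)\in(0,\frac12)$, depending
also on $n$ and $F$, such that $|\{u<\alpha_2\}\cap Q_1|\le\nu$ implies $u\ge\alpha_1$ in
$Q_{1/2}$.
\end{Lemma}

\begin{proof}
Constants here depend on $n,F,\alpha_1,\alpha_2$. Put
\[
\kappa_j=F(\alpha_1)+2^{-j}\big(F(\alpha_2)-F(\alpha_1)\big),\qquad
\rho_j=\tfrac12+2^{-j-1},
\]
and let $z_j=(\kappa_j-w)_+$ and $\nu_j=|\{z_j>0\}\cap Q_{\rho_j}|$. In \eqref{energy}
take $\Theta(s)=\int_s^\infty(\kappa_j-F)_+$, so that $\Xi(u)=z_j^2/2$. Both $\Theta(u)$
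and $\Xi(u)$ are bounded and vanish where $z_j=0$. Also $\Theta(u)\ge cz_j^2$, because
$F'$ is bounded on $[\alpha_1/2,\alpha_2]$ and $z_j\le F(\alpha_2)$. Thus
\[
\sup_t\int_{B_{\rho_{j+1}}}z_j^2+\iint_{Q_{\rho_{j+1}}}|\nabla z_j|^2\le C4^j\nu_j .
\]
By (G2) and H\"older's inequality,
$\iint_{Q_{\rho_{j+1}}}z_j^{2+4/n}\le C(4^j\nu_j)^{1+2/n}$. Since $z_j\ge c2^{-j}$ where
$z_{j+1}>0$, we get $\nu_{j+1}\le C^{j+1}\nu_j^{1+2/n}$. Hence $\nu_j\to0$ if $\nu_0$ is
small.
\end{proof}

Next we show that only a bounded amount of mass can arrive from outside. For powers this
is due to Herrero and Pierre \cite{HP}.

\begin{Lemma}\label{influx}
If $u$ is a solution in $B_{13}\times[-T,0]$, then
\[
\int_{B_1}u(t)\le C\int\zeta_3\,u(-T)+C(n,F,T)\qquad\text{for }-T\le t\le0 .
\]
\end{Lemma}

\begin{proof}
Let $W=\int_{-T}^tw$, $Z=\Gr(\zeta_3u(-T))$ and $Y=W-Z$. In $B_3$ we have $Y_t=w$ and
$\Delta Y=u$, and $Y\le0$ at $t=-T$.

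Put $\gamma(P)=\min\{\beta(P),P^2\}$ and $\sigma=\frac12\int_{P_0}^\infty dP/\gamma(P)$.
By \eqref{cond2}, $\sigma$ is finite and tends to $0$ as $P_0\to\infty$. The solution of
$P'=\sigma\gamma(P)$, $P(0)=P_0$, exists on $[0,2)$ and blows up at $2$. So does
$\Psi(\xi)=T\int_0^\xi P$, since $\gamma(P)\le P^2$. Set
\[
\xi(x,t)=2\big(1-\zeta_2(x)\big)+(t+T)/T .
\]
On the set $\{\xi<2\}$ we have $x\in B_3$. Suppose that $Y-\Psi(\xi)$ is positive
somewhere in this set. Then it attains a maximum at a point with $t>-T$. There
$w\ge P(\xi)$, and hence
\[
\beta(P)\le u=\Delta Y\le\Delta\Psi(\xi)\le CT\big(\sigma\beta(P)+P\big).
\]
As $P=o(\beta(P))$, this is impossible when $P_0=P_0(n,F,T)$ is large. Therefore
$W\le Z+\Psi(1)$ on $B_2$. Finally
$\int\zeta_1u(t)=\int\zeta_1u(-T)+\int W\Delta\zeta_1$, and \eqref{green} applies to $Z$.
\end{proof}

\begin{Prop}\label{mass}
For each $\ell$ there are $T_\ell\ge1$ and $K$, depending only on $n,F,\ell$, with the
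following property. If $u$ is a solution in $B_{13}\times[-T_\ell,0]$ and
$u(x_0,0)\le\ell$, then
\begin{equation}\label{avg}
\frac1{|B_r|}\int_{B_r}u(t)\le K\qquad\text{for }0<r\le1,\ -r^2\le t\le0 .
\end{equation}
\end{Prop}

\begin{proof}
By scaling it suffices to treat $r=1$. Write $T=T_\ell$. By Lemma \ref{influx}, it is
enough to bound $m=\int\zeta_3u(-T)$. Let $\epsilon=\Phi/m$. We shall choose $\Phi$ and
then $T$, in terms of $n,F,\ell$, and reach a contradiction when $\epsilon$ is below a
threshold that depends only on $n,F,\ell$.

\emph{Step 1: a decreasing potential.} Let $a=F(u)/u$ and solve the linear problem
\[
\varrho_t=\Delta(a\varrho)\ \text{ in }\Omega\times[-T,0],\qquad
\varrho|_{\partial\Omega}=0,\qquad \varrho(-T)=\epsilon\zeta_3u(-T).
\]
The coefficient is smooth and positive, and the data vanish near $\partial\Omega$, so
$\varrho$ is smooth. Since $u$ solves the same linear equation, the maximum principle
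gives $0\le\varrho\le\epsilon u$. Also $\int\varrho(t)\le\int\varrho(-T)=\Phi$. Put
$h=\Gr\varrho$ and $h_0=h(-T)$. Then
\begin{equation}\label{h}
h_t=-a\varrho\le0,\qquad 0\le-\Delta h\le\epsilon u .
\end{equation}

\emph{Step 2: the potential stays large.} We have
$\Phi=-\int h_0\Delta\zeta_4\le C\int_{B_5}h_0$. For each $\eta>0$ there is $C_\eta$,
depending on $F$ and $\eta$, with $F(s)\le\eta s+C_\eta$. Hence
$a\varrho\le\eta\varrho+\epsilon C_\eta$, and
\[
\int_{B_5}h(t)\ge c\Phi-T(\eta\Phi+C\epsilon C_\eta).
\]
Given $\Phi$ and $T$, the right side is at least $c\Phi/2$ if first $\eta$ and then
$\epsilon$ are small. By (G3), $h\ge c_1\Phi$ on $B_5$ with $c_1=c_1(n)$. We fix
$\Phi=(F(3\ell)+1)/c_1$, so that
\begin{equation}\label{hlow}
h\ge F(3\ell)+1\quad\text{in }Q_1 .
\end{equation}

\emph{Step 3: $w$ catches up with the potential.} By \eqref{green},
\begin{equation}\label{tail}
\int\big(\beta(h_0)-\lambda\big)_+\le C\Phi^q\int_\lambda^\infty F(s)^{-q}\,ds
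\qquad(\lambda>0).
\end{equation}
In particular $\int\beta(h_0)\le J$, where $J=J(n,F,\ell)$. Define
\[
D(t)=\int_\Omega\big(\beta(h)-u\big)_+\,\varphi,\qquad\varphi=\Gr1 .
\]
The set $\{h>w\}$ stays away from $\partial\Omega$. On it $u<\beta(h)\le\beta(h_0)$, so
\eqref{h} gives
\[
\big(\beta(h)-u\big)_t\le-\Delta w\le\Delta(h-w)+\epsilon\beta(h_0).
\]
By Kato's inequality and $\Delta\varphi=-1$,
\begin{equation}\label{D}
D'\le-\int(h-w)_++C\epsilon J\qquad\text{for a.e. }t .
\end{equation}
For $\lambda>1$ we have the pointwise bound
\[
\big(\beta(h)-u\big)_+\le\frac1\lambda
+\Big(\max_{[1/\lambda,\lambda]}\frac1{F'}\Big)(h-w)_+
+\big(\beta(h_0)-\lambda\big)_+ .
\]
Let $\delta=\nu(2\ell,3\ell)/3$. Taking $\lambda$ large and using \eqref{tail}, we find
$L=L(n,F,\ell)$ with $D\le\delta+L\int(h-w)_+$. Thus
\[
D'\le-(D-\delta)/L+C\epsilon J,\qquad D(-T)\le CJ .
\]
Now fix $T$ so large that $CJe^{-(T-1)/L}\le\delta/2$. For small $\epsilon$ we get
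$D(-1)\le2\delta$. Integrating \eqref{D} over $[-1,0]$ then gives
$\iint_{Q_1}(h-w)_+\le3\delta$.

By \eqref{hlow}, $|\{u<3\ell\}\cap Q_1|\le\nu(2\ell,3\ell)$. Lemma \ref{dg} yields
$u(x_0,0)\ge2\ell$, a contradiction.
\end{proof}

\subsection{A bound for the supremum}

\begin{Prop}\label{sup}
If $u$ satisfies \eqref{avg}, then $u\le\lambda_*$ in $Q_{r_*}$, where $\lambda_*$ and
$r_*>0$ depend only on $n,F,K$.
\end{Prop}

We cannot choose a level near which $F'$ is quantitatively controlled. We therefore run
two iterations. The first shrinks the cylinders to a point and has constants independent
of $F'$. It produces the smallness needed to start the second.

Because $F(s)=o(s)$, there are arbitrarily large $\lambda_*$ with
$F(2\lambda_*)\le2F(\lambda_*)$. For such a $\lambda_*$ put
\[
\kappa_*=F(\lambda_*),\qquad\lambda_0=\beta(\kappa_*/2),\qquad
\eta=\max\Big\{\frac K{\lambda_0},\ \int_{\lambda_0}^\infty F^{-q}\Big\}.
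\]
Then $\lambda_0\to\infty$ and $\eta\to0$ as $\lambda_*\to\infty$. We take $\lambda_*$ so
large that $F(s)\le s$ for $s\ge\lambda_0$, $\int_{\lambda_0}^\infty F'(s)s^{-1}ds\le1$,
and $\eta$ is below a small dimensional constant. By \eqref{avg},
\begin{equation}\label{thin}
|\{u(t)>\lambda_0\}\cap B_1|\le\eta\le\tfrac12|B_{1/2}|\qquad(-1\le t\le0).
\end{equation}
For $\kappa_*/2\le\kappa\le\kappa_*$ let $g_\kappa=\min\{(w-\kappa)_+/\kappa_*,1\}$ and
\[
A(\kappa,r)=\frac{\kappa_*}{|Q_r|}\iint_{Q_r}g_\kappa^2,\qquad
E(\kappa,r)=\frac1{|Q_r|}\iint_{Q_r}\big(u-\beta(\kappa)\big)_+,\qquad S=A+E .
\]
Both $A$ and $E$ are nonincreasing in $\kappa$. We have
\begin{equation}\label{pt}
(w-\kappa)_+\le2\kappa_*g_\kappa+2\big(u-\beta(\kappa)\big)_+ .
\end{equation}
Indeed, $w\le2\kappa_*$ where $u\le2\lambda_*$, and $w\le u\le2(u-\lambda_*)$ elsewhere.

\begin{Lemma}\label{rec}
Let $\kappa_*/2\le\kappa<\kappa'\le\kappa_*$ and $\frac12\le\rho'<\rho\le1$. Put
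$\delta=(\kappa'-\kappa)/\kappa_*$ and $d=\rho-\rho'$. For $0<r\le1$ and $C=C(n)$,
\begin{align}
A(\kappa,r/2)&\le C\eta^{2/n}S(\kappa,r),\label{A}\\
E(\kappa',\rho'r)&\le C\eta^{1/4}(d\delta)^{-6}S(\kappa,\rho r)^{n/(n-1)}.\label{E}
\end{align}
\end{Lemma}

\begin{proof}
Condition \eqref{avg} is preserved under rescaling, so assume $r=1$. Write
$\lambda=\beta(\kappa)$ and $g=g_\kappa$.

In \eqref{energy} take $\Theta'(u)=g$, with $\Theta$ and $\Xi$ vanishing below $\lambda$.
Then $\Theta(u)\le(u-\lambda)_+$, and by \eqref{pt}
$\Xi(u)\le g\,(w-\kappa)_+\le2\kappa_*g^2+2(u-\lambda)_+$. Hence
$\kappa_*\iint_{Q_{1/2}}|\nabla g|^2\le CS(\kappa,1)$. By \eqref{thin}, (G2) and
H\"older's inequality, $\int_{B_{1/2}}g^2\le C\eta^{2/n}\int_{B_{1/2}}|\nabla g|^2$ at
each time. This proves \eqref{A}.

For \eqref{E}, write $S=S(\kappa,\rho)$, which we may assume positive. Set
\[
\lambda'=\beta(\kappa'),\qquad\lambda_1=\beta\Big(\frac{\kappa+\kappa'}2\Big),\qquad
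\rho_1=\frac{\rho+\rho'}2,\qquad b(s)=s-\lambda+F(s)-\kappa .
\]
Where $u>\lambda_1$ we have $g\ge\delta/2$, so \eqref{pt} gives
\[
Y:=\iint_{Q_\rho\cap\{u>\lambda_1\}}b(u)\le CS/\delta .
\]
Since $b\ge\delta\kappa_*/2$ on $(\lambda_1,2\lambda_*)$ and $b(s)\ge s/2$ beyond,
\[
N:=\int_{\lambda_1}^\infty F'/b\le4/\delta+2 .
\]
Apply \eqref{energy} to two functions $\Theta$, with $\Theta$ and $\Xi$ vanishing below
$\lambda_1$. The first is $(s-\lambda_1)_+$. The second has $\Theta''=F'/(Nb)$ above
$\lambda_1$, and $\Theta'(\lambda_1)=0$. In both cases $0\le\Theta'\le1$, so
$\Theta+\Xi\le b$ above $\lambda_1$. We obtain
\[
\sup_{-\rho_1^2<t\le0}\int_{B_{\rho_1}}(u-\lambda_1)_+\le\frac{CY}{d^2},\qquad
\iint_{Q_{\rho_1}\cap\{u>\lambda_1\}}\frac{|\nabla w|^2}{b(u)}\le\frac{CNY}{d^2}.
\]
By the Cauchy--Schwarz inequality, the integral of $|\nabla w|$ over
$Q_{\rho_1}\cap\{u>\lambda_1\}$ is at most $C\sqrt N\,Y/d$. The coarea formula now gives
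a radius in $(\rho',\rho_1)$ for which Lemma \ref{level} of Appendix A applies on
$[-\rho'^2,0]$, with
\[
m=C(d\delta)^{-2}S .
\]
For $s\ge\lambda'$ we have $F(s)-F(\lambda_1)\ge\delta F(s)/2$. Hence, for all $\Phi>0$,
\[
E(\kappa',\rho')\le C\big(\delta^{-q}\eta\,\Phi^q+m^2/\Phi\big).
\]
Choose $\Phi=(m^2/\eta)^{1/(q+1)}$. Since $2q/(q+1)=n/(n-1)\le\frac32$ and $q\le3$, this
is \eqref{E}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sup}]
Let $S_j=S\big(\kappa_*(\frac34-2^{-j-2}),2^{-j}\big)$. Since $\kappa_*g_\kappa^2\le u$,
we have $S_0\le2K$. By Lemma \ref{rec},
\[
S_{j+1}\le C\Big(\eta^{2/n}+\eta^{1/4}\,2^{6j}S_j^{1/(n-1)}\Big)S_j .
\]
Fix $\lambda_*$ so large that
$C\big(\eta^{2/n}+\eta^{1/4}(2K)^{1/(n-1)}\big)\le2^{-6(n-1)}$. By induction,
\begin{equation}\label{decay}
E(\tfrac34\kappa_*,2^{-j})\le S_j\le2K\,2^{-6(n-1)j}.
\end{equation}

From here on constants may depend on $F$ and $\lambda_*$. With
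$L=2+\max_{[\lambda_0,2\lambda_*]}F'$ we have
$\kappa_*g_\kappa^2\le(w-\kappa)_+\le L(u-\beta(\kappa))_+$, and so $S\le(1+L)E$. For
$r\le1$ let
\[
E_i=E\big(\kappa_*(1-2^{-i-2}),\,(\tfrac12+2^{-i-1})r\big).
\]
Then \eqref{E} gives $E_{i+1}\le C2^{12i}E_i^{n/(n-1)}$. Thus $E_i\to0$ if $E_0$ is below
a threshold independent of $r$. By \eqref{decay} this happens for $r=2^{-j}$ with
$j=j(n,F,K)$. It follows that $u\le\lambda_*$ in $Q_{r/2}$.
\end{proof}

\subsection{The Harnack inequality and the gradient estimate}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(iii)$\Rightarrow$(ii)}]
Rescale so that $\min\{R/14,\sqrt{T/T_\ell},1/\sqrt k\}=1$. Propositions \ref{mass} and
\ref{sup} give $u\le\lambda_*$ in $Q_{r_*}$.

The lower bound follows from a standard alternative, used for powers in \cite{SY}. Let
$\alpha=1/(3\ell)$, $\nu=\nu(\alpha,2\alpha)$ and $\theta=\sqrt\nu/2$. The function
$v=(u-2\alpha)_+$ is a weak subsolution of $v_t=\operatorname{div}(a\nabla v)$ with
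$a=F'(\max\{u,2\alpha\})$. This equation is uniformly parabolic in $Q_{r_*}$.

Let $2r\le r_*$. If $|\{u<2\alpha\}\cap Q_r|\le\nu|Q_r|$, then $u\ge\alpha$ in $Q_{r/2}$
by Lemma \ref{dg}, and we are done. Otherwise $v$ vanishes on a subset of
$B_r\times(-r^2,-2\theta^2r^2)$ of measure at least $\nu|Q_r|/2$. Applying (G3) to
$\sup_{Q_{2r}}v-v$ gives
\[
\sup_{Q_{\theta r}}v\le(1-c)\sup_{Q_{2r}}v,\qquad c=c(n,F,\ell)>0 .
\]
We then replace $r$ by $\theta r/2$ and repeat. Since $v(x_0,0)\ge\alpha$ and
$v\le\lambda_*$, the second case can occur only a bounded number of times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(ii)$\Rightarrow$(i)}]
This part uses only $F'>0$, and constants depend on $n,F,\ell$. After rescaling,
$C^{-1}\le u\le C$ in $Q_2$, and we must bound $P=|\nabla w|^2$ at $(x_0,0)$. We have
$w_t=a(w)\Delta w$, where $a=F'\circ\beta$ satisfies $a_0\le a\le C$ and $|a'|\le C$ on
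the range of $w$. Put $\mathcal L=\partial_t-a\Delta$ and $z=w-w(x_0,0)$. Bochner's
formula gives
\[
\mathcal LP\le2a'P\Delta w-2a|\nabla^2w|^2+2aP\le C(P^2+P).
\]
Therefore, where $P>0$,
\[
\mathcal L\log P\le C(P+1)+a|\nabla\log P|^2,\qquad\mathcal L(z^2)=-2aP .
\]
Given $N\ge1$, the H\"older estimate in (G3) provides $\rho=\rho(N)$ with $|z|\le1/N$ in
$Q_\rho$. Let $\zeta$ be a cut-off function built from (G1), with $\zeta(x_0,0)=1$ and
$\zeta=0$ near the parabolic boundary of $Q_\rho$. At a positive maximum of
$\zeta^2Pe^{Nz^2}$ we have
$|\nabla\log P|^2\le8N^2z^2P+8|\nabla\zeta|^2\zeta^{-2}\le8P+C_\rho\zeta^{-2}$, and hence
\[
0\le\mathcal L\big(2\log\zeta+\log P+Nz^2\big)\le(C-2a_0N)P+C_\rho\zeta^{-2}.
\]
Here $C$ does not depend on $N$. Choosing $2a_0N\ge C+1$ bounds $\zeta^2P$ at that point,
and therefore bounds $P(x_0,0)$.
\end{proof}

\section{Necessity of the conditions and Liouville theorems}

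\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(i)$\Rightarrow$(iii)}]
We work on $\R^n$. If $F(U)'=U-1$, then $u=U(x_1+t)$ solves \eqref{eq}. The solution of
this ordinary differential equation with $U(0)=\frac12$ decreases from $1$. It is
positive on the whole line if $\int_0^{1/2}F'(s)(1-s)^{-1}ds=\infty$, that is, if
$F(0+)=-\infty$. The solution with $U(0)=2$ increases from $1$. It exists on the whole
line if $\int_2^\infty F'(s)(s-1)^{-1}ds=\infty$, that is, if the first integral in
\eqref{cond} diverges. In either case we have a positive solution on $\R^n\times\R$ with
$\nabla u(0,0)\ne0$. This contradicts \eqref{grad} as $R,T\to\infty$.

Now let $F(0+)=0$ and $\int_1^\infty F^{-q}=\infty$. For $0<r<1$ and $\lambda>3$ define
$u_0$ by
\[
F(u_0)=\min\Big\{F(\lambda),\ F(1)+\big(F(2)-F(1)\big)\big(r/|x|\big)^{n-2}\Big\}.
\]
Let $u$ be the bounded solution of \eqref{eq} with $u(\cdot,0)=u_0$. The equation is
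uniformly parabolic on $[1,\lambda]$, so $u$ is smooth for $t>0$. Since $F(u_0)$ is
superharmonic, $1\le u\le u_0$. In particular $u\le2$ for $|x|\ge r$. Moreover
\[
\int(u_0-2)_+=c\,r^n\int_2^\lambda\Big(\frac{F(2)-F(1)}{F(s)-F(1)}\Big)^qds
\longrightarrow\infty\qquad\text{as }\lambda\to\infty .
\]
The function $\Delta\zeta_1$ vanishes on $B_1$, and $w\le F(2)$ outside $B_1$. Hence
$\int\zeta_1u(\cdot,1)\ge\int\zeta_1u_0-CF(2)$. For large $\lambda$, therefore,
$u(\cdot,1)$ exceeds $3$ at some point of $B_r$. Join this point to $\partial B_r$ by a
segment of length at most $r$. On the segment there is a point with $2\le u\le3$ and
$|\nabla u|\ge1/r$. As $r$ is arbitrary, \eqref{grad} fails for $\ell=3$, $R=1$,
$T=\frac12$.

Since (ii) implies (i) on each manifold, (ii) also fails on $\R^n$ in all three cases.
\end{proof}

\subsection{The Liouville theorem}

\begin{proof}[Proof of Theorem \ref{liou}]
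Apply \eqref{grad} at an arbitrary point, with $k=0$. The constant depends only on $n$,
$F$ and the value of $u$ at that point. Letting $R,T\to\infty$ gives $\nabla u=0$. Then
$u_t=\Delta F(u)=0$.
\end{proof}

If $v>0$ is harmonic, then $F^{-1}(v)$ is a stationary solution of \eqref{eq}. So Theorem
\ref{liou} contains Yau's Liouville theorem. By taking products with $\R$ or $\R^2$, the
estimate \eqref{grad} and Theorem \ref{liou} also hold in dimensions one and two for
every $F$ that satisfies (iii) with $n=3$.

\subsection{Fast Diffusion and Porous Media Equations}

\begin{proof}[Proof of Corollary \ref{fde}]
For $F(s)=s^p$, condition (iii) reads $1-\frac2n<p<1$. Put $\mu=u(x_0,t_0)$. The function
$\mu^{-1}u(x,t_0+\mu^{1-p}t)$ solves the same equation on a time interval of length
$\mu^{p-1}T$, and equals $1$ at $(x_0,0)$. Applying \eqref{grad} to it with $\ell=1$ gives
the estimate.

For $p\ge1$, the increasing travelling wave of Section 3.1 is a nonconstant positive
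ancient solution. For $0<p\le1-\frac2n$ we use the Barenblatt-type solution
$u=\big(a(t)|x|^2+b(t)\big)^{-1/(1-p)}$, where
\[
a'=2p\Big(n-\frac2{1-p}\Big)a^2,\qquad b'=2np\,ab,\qquad a(0)=b(0)=1 .
\]
The coefficient of $a^2$ is nonnegative, so $a$ and $b$ are finite and positive on
$(-\infty,0]$. These examples contradict both the Liouville property and, on letting
$R,T\to\infty$, the estimate.
\end{proof}

\appendix
\section{A lemma on level sets}

The following lemma is a local, time-integrated version of the comparison of level sets
introduced by Talenti \cite{T} and applied to \eqref{eq} by V\'azquez \cite{V}. We keep
the normalizations of Section 2.

\begin{Lemma}\label{level}
Let $B=B_r$, $\frac12\le r\le1$, have boundary of finite area. Let $u$ be a solution near
$\overline B\times[t_1,t_2]$, where $t_2-t_1\le1$. Suppose that for some $\lambda_1,m>0$
and all $t\in[t_1,t_2]$,
\[
|\{u>\lambda_1\}\cap B|\le\tfrac12|B|,\qquad\int_B(u-\lambda_1)_+\le m,\qquad
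\int_{t_1}^{t_2}f\le m,
\]
where $f(t)=\int_{\partial B\cap\{u>\lambda_1\}}|\nabla w|$. Then for all
$\lambda'>\lambda_1$ and $\Phi>0$,
\[
\int_{t_1}^{t_2}\!\!\int_B(u-\lambda')_+\le
\Phi^q\int_{\lambda'}^\infty\frac{ds}{\big(F(s)-F(\lambda_1)\big)^q}+\frac{Cm^2}\Phi .
\]
\end{Lemma}

\begin{proof}
For $s>\lambda_1$ put $\chi(s)=\Phi^q\int_s^\infty(F-F(\lambda_1))^{-q}$. This function is
smooth, decreasing and convex. It tends to $0$ at infinity, and to $\infty$ at
$\lambda_1$ because $q>1$. Since $1-2/n=1/q$,
\begin{equation}\label{chi}
F'\,|\chi'|^{2-2/n}/\chi''=\Phi/q .
\end{equation}
For $\epsilon>0$ define
\[
\mathcal T(s,t)=\frac1\epsilon\int_s^{s+\epsilon}\!\!\int_B(u-\sigma)_+\,dx\,d\sigma,
\qquad y(t)=\sup_{s>\lambda_1}\big(\mathcal T(s,t)-\chi(s)\big).
\]
The function $y$ is Lipschitz, and $0\le y\le m$. If $y(t)>0$, the supremum is attained
at a point $s$ with $\chi(s)\le m$ and $s\le\max u$. Such points lie in a compact subset
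of $(\lambda_1,\infty)$ that does not depend on $t$ or $\epsilon$.

Fix such a pair $(s,t)$, and let $V(\sigma)=|\{u(t)>\sigma\}\cap B|$. This function is
nonincreasing and right-continuous. The first and second derivative tests at $s$, the
latter taken from the right, give
\[
\frac1\epsilon\int_s^{s+\epsilon}V=|\chi'(s)|,\qquad
V(s)-V(s+\epsilon)\le\epsilon\chi''(s).
\]
So $V(s+\epsilon)\ge|\chi'(s)|/2$ when $\epsilon$ is small. Let
$\psi=\min\{(u-s)_+/\epsilon,1\}$. It vanishes on half of $B$ and equals $1$ where
$u>s+\epsilon$. Its gradient vanishes almost everywhere outside a set of measure at most
$\epsilon\chi''(s)$. By (G2) and the Cauchy--Schwarz inequality,
\[
c\,|\chi'(s)|^{2-2/n}\le\Big(\int_B|\nabla\psi|\Big)^2
\le\epsilon\chi''(s)\int_B|\nabla\psi|^2 .
\]
For small $\epsilon$ we have $F'\ge F'(s)/2$ on $[s,s+\epsilon]$. Using \eqref{chi}, we
obtain
\[
\partial_t\mathcal T(s,t)=\int_B\psi\,\Delta w
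\le f(t)-\epsilon\int_BF'(u)|\nabla\psi|^2\le f(t)-c\Phi .
\]
At an interior time where $y$ is differentiable, $y'(t)=\partial_t\mathcal T(s,t)$,
because $\mathcal T(s,\cdot)-\chi(s)$ touches $y$ from below. Thus $y'\le f-c\Phi$ almost
everywhere on $\{y>0\}$, while $y'=0$ almost everywhere on $\{y=0\}$. Integration gives
\[
c\Phi\,|\{y>0\}|\le y(t_1)+\int_{t_1}^{t_2}f\le2m .
\]
The integral $\int_B(u-\lambda'-\epsilon)_+$ is at most $\chi(\lambda')$ when $y(t)=0$,
and at most $m$ at all times. Integrate in $t$ and let $\epsilon\to0$.
\end{proof}

\end{document}
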